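\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CK}{\mathcal K}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\CH}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\trho}{\tilde\rho}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
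\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The integral Bernstein center]{A short proof of Helm's theorem on the integral Bernstein center of $\GL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and $k$ an algebraically closed field of characteristic $\ell\neq p$. Helm determined the blocks of the category of smooth $W(k)[\GL_n(F)]$-modules. He proved that the center of a block is reduced, flat and of finite type over $W(k)$, that its $k$-points classify supercuspidal supports, and that it is finite over an explicit subalgebra. We give a short proof of these results. It rests on a criterion, inductive in $n$, for an element of the characteristic zero Bernstein center to preserve the integral Hecke algebra.
\end{abstract}

\maketitle

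\section{Introduction}

The natural endomorphisms of the identity functor of an abelian category form a commutative ring, its \emph{center}. For smooth representations of a $p$-adic reductive group in characteristic zero, Bernstein~\cite{BD} identified the center with the ring of regular functions on the variety of cuspidal supports. With $\ell$-adic integral coefficients the center is a subring of this one, and the difficulty is to show that it is a large subring.

For $G=\GL_n(F)$ this was achieved by Helm~\cite{helm}. Let $q$ be the cardinality of the residue field of the $p$-adic field $F$, let $k$ be algebraically closed of characteristic $\ell\ne p$, and put $R=W(k)$. (If $\ell=2$ we adjoin $\sqrt q$, as Helm does; see Remark~\ref{rem:two}.) We reprove his main theorem, which consists of the following assertions.
\begin{enumerate}
\item The category $\Rep_R(G)$ of smooth $R[G]$-modules is a product of blocks $\Rep_R(G)_\fs$, one for each inertial class $\fs=[L,\pi]$ of supercuspidal pairs over $k$. The simple objects of $\Rep_R(G)_\fs$ are those with mod $\ell$ inertial supercuspidal support $\fs$ (Theorem~\ref{thm:blocks}).
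\item The center $A_\fs$ of a block is a reduced, $\ell$-torsion free $R$-algebra of finite type, and finitely generated objects of the block are admissible over it (Theorem~\ref{thm:center}). Its geometric generic fiber is a finite product of classical Bernstein centers (Proposition~\ref{prop:generic}).
\item The ring $A_\fs$ is finite over a subalgebra $C_\fs$ whose generators act on the simple objects by explicit formulas, and $C_\fs\otimes k$ is the reduced quotient of $A_\fs\otimes k$ (Theorems~\ref{thm:center} and~\ref{thm:points}).
\item The $k$-points of $A_\fs$ are in bijection with the supercuspidal supports in the class $\fs$ (Theorem~\ref{thm:points}).
\end{enumerate}

Helm's proof goes through a projective generator of each block. To build it and to find its endomorphisms he uses projective envelopes for finite general linear groups, Deligne--Lusztig theory, affine Hecke algebras, $G$-covers over $W(k)$, and second adjointness. Parts of the theorem have other proofs. Over $k$, the block decomposition is due to Vign\'eras~\cite{vig98} and to S\'echerre and Stevens~\cite{SS}, by way of semisimple types. Dat and Fintzen~\cite{DF} study the $\overline{\ZZ}[1/p]$-blocks of tame groups. Dat, Helm, Kurinczuk and Moss~\cite{DHKM} prove the finiteness statements for all reductive groups, using central elements supplied by the work of Fargues and Scholze~\cite{FS}.

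We work directly with the Hecke algebra $\CH$ of $R$-valued functions on $G$. Let $y$ be an element of the characteristic zero center whose images in the centers of the proper Levi subgroups are integral. The obstruction $(y\CH+\CH)/\CH$ to the integrality of $y$ then has no proper Jacquet modules. Since cuspidal representations are compactly induced, it follows that integrality can be tested on the inducing subgroups alone (Theorem~\ref{thm:criterion}). We apply this to the coefficients of a polynomial that is multiplicative under parabolic induction. The intermediate coefficients pass the test trivially, because the valuation of the determinant keeps their support away from the inducing subgroups. The top coefficient is given by the action of a uniformizer. This produces enough central elements to prove finiteness. The block decomposition comes afterwards, from the Artin--Rees lemma.

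None of the tools listed above appears in the argument, and no result of~\cite{helm} or~\cite{DHKM} is used. We quote Bernstein's theory and the theory of simple characters, both only in characteristic zero (Theorems~\ref{thm:BD} and~\ref{thm:types}). In characteristic $\ell$ we quote, beyond generalities, only the results of Vign\'eras on irreducible representations that underlie the statement of the theorem (Theorem~\ref{thm:vig}). These are inputs to~\cite{helm} as well. In particular we do not assume the block decomposition over $k$.

Several ideas are borrowed. The shape of the central elements, Lemma~\ref{lem:monic}, and the method for determining the $k$-points come from~\cite[\S\S9, 10, 12]{helm}. The nearest precedent for our criterion is Helm's observation, in~\cite[\S\S7, 9, 13]{helm}, that endomorphisms of his projectives are controlled by a Levi subgroup away from certain double cosets. Deducing finiteness from an embedding into induced families is the strategy of~\cite{DHKM}. Subquotients of such families were studied by Dat~\cite{dat}.

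Throughout, $\CK$ is the field generated over the fraction field of $W(k)$ by a fixed $\sqrt q$, the ring $R$ is its ring of integers, and $\Kb$ is an algebraic closure. Thus $R=W(k)$ for odd $\ell$. Unadorned tensor products of $R$-modules are over $R$, and all representations are smooth. As in~\cite{helm}, algebraic results on complex representations are used over $\Kb$.

\section{The Bernstein center in characteristic zero}

Write $G_n=\GL_n(F)$, and let $v(g)$ be the valuation of $\det g$. For a representation $\sigma$ and a nonzero scalar $x$, let $\sigma[x]$ be the twist of $\sigma$ by $g\mapsto x^{v(g)}$. Normalized parabolic induction and restriction are written $i_P$ and $r_P$, and $\sigma_1\times\dots\times\sigma_s$ denotes induction from a standard parabolic subgroup. A module is \emph{cuspidal} if $r_P$ kills it for all proper $P$. We regard a cuspidal or supercuspidal support as a multiset $\{\sigma_1,\dots,\sigma_s\}$; its inertial class consists of the multisets $\{\sigma_i[x_i]\}$. The letter $U$ always denotes a principal congruence subgroup of positive level, which is a pro-$p$ group.

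Let $\CH$ be the algebra of locally constant, compactly supported functions $G\to R$, for a Haar measure giving some $U$ volume one. Put $\Hb=\CH\otimes\Kb$. A smooth character $\theta$ of an open pro-$p$ subgroup takes values in $R$, and so defines an idempotent $e_\theta\in\CH$. We write $V^\theta=e_\theta V$. The trivial character of $U$ gives $e_U$, and we set $\CH_U=e_U\CH e_U$.

The centers $Z(G)$ of $\Rep_R(G)$ and $\Zb(G)$ of $\Rep_{\Kb}(G)$ are the rings of bimodule endomorphisms of $\CH$ and $\Hb$. They act on a module by $y(hw)=(yh)w$. Therefore
$$Z(G)=\{y\in\Zb(G): y\CH\subseteq\CH\}.$$
We call such $y$ \emph{integral}. An integral element preserves every $R[G]$-submodule of every $\Kb[G]$-module. The same applies to Levi subgroups, and a tensor product of integral elements for $G_a$ and $G_b$ is integral for $G_a\times G_b$.

\begin{theorem}[Bernstein~\cite{BD}; for (d), see~\cite{BZ}]\label{thm:BD}
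Let the coefficient field be $\Kb$.
\begin{enumerate}
\item[(a)] The action on irreducible representations identifies $\Zb(G)$ with the ring of functions $y$ on cuspidal supports such that each $y(\{\sigma_i[x_i]\})$ is a Laurent polynomial in the $x_i$. The same holds for Levi subgroups.
\item[(b)] Let $P=MN$ be a parabolic subgroup, and let $y_M\in\Zb(M)$ be the pullback of the function $y$. Then $y$ acts on $i_PW$ as $i_P(y_M)$, and $r_P(y)$ acts on $r_PV$ as $y_M$.
\item[(c)] The cuspidal supports of the irreducible representations with a nonzero $U$-fixed vector lie in finitely many inertial classes.
\item[(d)] An element of $\Hb$ that kills every irreducible representation is zero.
\end{enumerate}
\end{theorem}

Thus $\Zb(G)=\prod_\ft \overline A_\ft$, where $\ft$ runs over the inertial classes of cuspidal supports over $\Kb$. For a set $S$ of such classes, let $1_S\in\Zb(G)$ be its indicator function. Say that $y$ has \emph{degree} $j$ if $y(\{\sigma_i[x]\})=x^jy(\{\sigma_i\})$ for all supports and all $x$.

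\begin{lemma}\label{lem:degree}
If $y$ has degree $j$ and $h\in\Hb$ is supported on $\{v=0\}$, then $yh$ is supported on $\{v=j\}$.
\end{lemma}
\begin{proof}
Put $f=yh$ and $f_x(g)=x^{v(g)}f(g)$. For irreducible $\pi$ we have $\pi[x](h)=\pi(h)$, so $\pi(f_x)=\pi[x](yh)=x^j\pi(f)$. By Theorem~\ref{thm:BD}(d), $f_x=x^jf$ for all $x$.
\end{proof}

\section{Cuspidal representations}

An irreducible cuspidal $\Kb$-representation is \emph{integral} if the values of its central character are $\ell$-adic units. Every inertial class contains such a representation.

\begin{theorem}[Vign\'eras]\label{thm:vig}\leavevmode
\begin{enumerate}
\item[(a)] An integral irreducible cuspidal $\Kb$-representation $\sigma$ of $G_n$ has an admissible lattice over the ring of integers of a finite extension of $\CK$. The reduction $\bar\sigma$ of this lattice is irreducible and cuspidal.
\item[(b)] Every irreducible cuspidal $k$-representation of $G_n$ has the form $\bar\sigma$.
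\item[(c)] Every irreducible $k$-representation of $G_n$ is a subquotient of a product $\rho_1\times\dots\times\rho_r$ of supercuspidal representations, and it determines the multiset $\{\rho_i\}$.
\end{enumerate}
\end{theorem}

See~\cite[II.4.12, III.1.1, III.5.10]{vigbook} for (a) and (b), and~\cite[V.4]{vig98} or~\cite{MS2} for (c).

We next recall maximal simple characters~\cite{BK}. For each endo-class $\fe$ in the sense of~\cite{BH1}, fix a ps-character representing it, with field $E=F[\beta]$ of degree $\delta$ over $F$. Fix an $F$-basis of $E$ and a uniformizer $\varpi_E$. For $n=m\delta$ we obtain an identification $F^n=E^m$. The lattice chain $(\varpi_E^i\OO_E^m)_{i\in\ZZ}$ then gives subgroups
$$H^1_n\subseteq J^1_n\subseteq \bJ_n=E^\times \GL_m(\OO_E)J^1_n$$
of $G_n$, and a simple character $\theta_n$ of $H^1_n$. We include the trivial endo-class, for which $E=F$, the group $H_n^1=J_n^1$ is the first congruence subgroup, and $\theta_n=1$. We call the $\theta_n$, as $\fe$ runs over the endo-classes of degree dividing $n$, the \emph{standard characters} of $G_n$. The subscript $n$ will often be dropped. Note that
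$$v(\bJ_n)=t_n\ZZ,\qquad\text{where } t_n=v(\varpi_E)=n/e(E/F).$$

\begin{theorem}\label{thm:types}
Let the coefficient field be $\Kb$.
\begin{enumerate}
\item[(a)] The groups $H^1$ and $J^1$ are open, pro-$p$ and normal in $\bJ$, the group $\bJ$ normalizes $\theta$, and $\varpi_E$ is central in $\bJ/J^1$. Exactly one irreducible representation $\eta=\eta_n$ of $J^1$ contains $\theta$, and it extends to $\bJ$.
\item[(b)] An irreducible cuspidal representation $\sigma$ of $G_n$ contains exactly one standard character $\theta$, and the map $\cInd_\bJ^{G_n}\sigma^\theta\to\sigma$ is an isomorphism. We call the corresponding $\fe$ the endo-class of $\sigma$.
\item[(c)] If an irreducible representation of $G_n$ contains the standard character of class $\fe$, then every member of its cuspidal support has endo-class $\fe$.
\item[(d)] Let $P=MN$ be a standard parabolic subgroup whose block sizes $n_i$ are divisible by $\delta$. Then $J_n^1\cap M=\prod J^1_{n_i}$, and this group acts on $\eta_n^{J^1\cap N}$ as $\bigotimes\eta_{n_i}$. For an admissible representation $W$ of $M$, every function in $(i_PW)^{\theta}$ is supported on $P\bJ$.
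\end{enumerate}
\end{theorem}

Part (a) is in~\cite[\S\S3.1--3.3, 5.1, 5.2]{BK}. For (b), see~\cite[\S\S6.2, 8.4]{BK} and~\cite[Corollary~1]{BH2}; that the inducing representation is all of $\sigma^\theta$ is in~\cite[\S5]{SZ} and~\cite[\S5]{MS1}. Part (c) is~\cite[Theorem~3]{BH2}. Part (d) is the result of Schneider and Zink~\cite[\S5]{SZ} that $\Hom_{J^1}(\eta,-)$ takes parabolic induction to Harish-Chandra induction; see also~\cite[\S5]{MS1} and~\cite{SS}. The Harish-Chandra induced representation is the contribution of the double coset $P\bJ$, so their isomorphism says that no other double coset contributes. For the trivial endo-class this is the Iwasawa decomposition.

For $\sigma$ as in (b), put $t(\sigma)=t_n$. By (b), $\sigma^\theta$ is an irreducible representation of $\bJ$, and
\begin{equation}\label{eq:torsion}
\sigma[x]\cong\sigma\quad\text{whenever } x^{t(\sigma)}=1.
\end{equation}
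The action of $\varpi_E$ will give us a coordinate $z$ on the inertial class of $\sigma$.

\begin{proposition}\label{prop:u}
Fix $\fe$. There are elements $u_n\in e_{\theta_n}\CH e_{\theta_n}$, for $n$ divisible by $\delta$, and scalars $z(\sigma)\in\Kb^\times$, for $\sigma$ irreducible cuspidal of endo-class $\fe$, with the following properties.
\begin{enumerate}
\item[(a)] One has $z(\sigma[x])=x^{t(\sigma)}z(\sigma)$. If $\sigma$ has an admissible lattice over $\OO$, then $z(\sigma)\in\OO^\times$.
\item[(b)] If $\sigma_1,\dots,\sigma_s$ have endo-class $\fe$, then $u_n$ acts on $(\sigma_1\times\dots\times\sigma_s)^{\theta_n}$ by the scalar $\prod z(\sigma_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group algebra over $R$ of a finite $p$-group is a product of matrix algebras over $R$. So $\eta_n$ and the isomorphism in Theorem~\ref{thm:types}(d) are defined over $R$, and the functions in $e_\theta\CH$ supported on $J^1$ form the algebra $\End_R(\eta_n)$. Since $R$ is local, conjugation by $\varpi_E$ on this algebra is conjugation by a unit $\alpha_n$, unique up to $R^\times$. Put $u_n=\varpi_E\alpha_n^{-1}$.

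Let $\kappa$ extend $\eta$ to $\bJ$. For any $\Kb[G]$-module $V$ we can write $V^\theta=\kappa\otimes\tau$, with $\tau$ a representation of $\bJ/J^1$. Then $u_n$ acts as $\kappa(\varpi_E)\alpha_n^{-1}\otimes\tau(\varpi_E)$, and the first factor is a scalar by Schur's lemma. Hence $u_n$ commutes with $\bJ$ on $V^\theta$. In particular it acts on $\sigma^\theta$ by a scalar, which we call $z(\sigma)$. Part (a) follows, since $u_n$ is supported on $\varpi_EJ^1$ and acts invertibly on the $\theta$-isotypic part of any $R[G]$-module.

We now normalize the $\alpha_n$. Let $P=MN$ be as in Theorem~\ref{thm:types}(d). As $\varpi_E$ lies in $M$ and normalizes $J^1\cap N$, the operator $\alpha_n$ preserves $\eta_n^{J^1\cap N}$. By Schur's lemma it acts there as $c_P\bigotimes\alpha_{n_i}$, with $c_P\in R^\times$. Fix $\alpha_\delta$, and rescale the other $\alpha_n$ so that $c_{P_0}=1$ for the parabolic $P_0=M_0N_0$ with all blocks of size $\delta$. For any $P$, both $\alpha_n$ and $\bigotimes\alpha_{n_i}$ then act as $\alpha_\delta\otimes\dots\otimes\alpha_\delta$ on the nonzero subspace $\eta_n^{J^1\cap N_0}$. Thus $c_P=1$.

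Finally let $V=i_P(\bigotimes\sigma_i)$ and $c=\prod z(\sigma_i)$, and let $\ev$ be evaluation at $1$ on $V^\theta$. This map is $(P\cap\bJ)$-equivariant: the modulus character is trivial on $P\cap\bJ$, which is compact modulo the center. Let $e_N$ be averaging over $J^1\cap N$, so that $\ev=\ev\circ e_N$. For $f\in V^\theta$ we have $\ev(f)\in\bigotimes\sigma_i^{\theta_{n_i}}$, and the equality $c_P=1$ gives
$$\ev(u_nf)=\ev(u_ne_Nf)=\Big(\bigotimes u_{n_i}\Big)\ev(e_Nf)=c\,\ev(f).$$
Apply this to the $\bJ$-translates of $f$. Since $u_n$ commutes with $\bJ$, the function $u_nf-cf$ vanishes on $\bJ$, and hence on $P\bJ$. It is zero by Theorem~\ref{thm:types}(d).
\end{proof}

\section{An integrality criterion}

We first pass from irreducible cuspidal representations in characteristic zero to arbitrary cuspidal modules. This is possible because the properties we need can be expressed by idempotents.

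\begin{lemma}\label{lem:cusp}
Let $X$ be a cuspidal $R[G]$-module.
\begin{enumerate}
\item[(a)] If $X^\theta=0$ for every standard character $\theta$, then $X=0$.
\item[(b)] If $\theta$ is standard and $g\notin\bJ$, then $e_\theta ge_\theta$ kills $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a simple subquotient of $X$. There is an irreducible cuspidal $\Kb$-representation $\sigma$ that is killed by exactly the same idempotents of $\CH$ as $S$. Indeed, if $\ell S=0$, take a lift of $S$ by Theorem~\ref{thm:vig}(b). Otherwise take an irreducible quotient of $S\otimes\Kb$; the module $S$ embeds in this quotient and spans it. Part (a) now follows from Theorem~\ref{thm:types}(b).

It also follows that an idempotent $\varepsilon\in\CH$ that kills all irreducible cuspidal $\Kb$-representations kills $X$. For if $w=\varepsilon w\ne0$, then $\varepsilon$ does not kill any simple quotient of $\CH w$.

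For (b), let $\theta'$ be the conjugate of $\theta$ on $H'=gH^1g^{-1}$, and let $e'$ be the idempotent of the restriction of $\theta'$ to $H'\cap\bJ$. As $\bJ$ normalizes $\theta$, the product $\varepsilon=e_\theta e'$ is an idempotent, and
$$e_\theta ge_\theta=e_\theta e_{\theta'}g=\varepsilon e_{\theta'}g.$$
So it suffices to show that $\varepsilon$ kills each irreducible cuspidal $\sigma$ over $\Kb$. We may assume $\sigma^\theta\neq0$, and then $\sigma=\bigoplus_{h\in G/\bJ}h\sigma^\theta$. Let $w\in\varepsilon\sigma\subseteq\sigma^\theta$. The component of $e_{\theta'}w$ in the summand $\sigma^\theta$ is $[H':H'\cap\bJ]^{-1}w$. But $e_{\theta'}w$ lies in $\sigma^{\theta'}=g\sigma^\theta$, which is a different summand. Hence $w=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
An element $y\in\Zb(G)$ is integral provided that:
\begin{enumerate}
\item[(i)] $y_M$ is integral for each $M=G_a\times G_b$ with $a+b=n$ and $a,b>0$; and
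\item[(ii)] for each standard character $\theta$, the values of the function $ye_\theta$ on the corresponding group $\bJ$ lie in $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the left $R[G]$-module $X=(y\CH+\CH)/\CH$. Let $P=MN$ be a maximal standard parabolic subgroup. Since $r_P$ is exact, Theorem~\ref{thm:BD}(b) and (i) give
$$r_P(y\CH)=y_M\,r_P(\CH)\subseteq r_P(\CH)$$
inside $r_P(\Hb)$. Hence $X$ is cuspidal.

Fix $\theta$ and put $f=ye_\theta$, so that $f=e_\theta fe_\theta$. For $g\notin\bJ$, Lemma~\ref{lem:cusp}(b) applied to the class of $f$ in $X$ shows that $e_\theta gf\in\CH$. The value of $e_\theta gf$ at $1$ is $(fe_\theta)(g^{-1})=f(g^{-1})$. So $f$ takes values in $R$ outside $\bJ$, and (ii) gives $f\in\CH$. Then $e_\theta y\CH=f\CH\subseteq\CH$; that is, $X^\theta=0$. By Lemma~\ref{lem:cusp}(a), $X=0$.
\end{proof}

We can now construct central elements. Let $\CC$ be a set of irreducible cuspidal $\Kb$-representations of the various $G_n$, stable under unramified twists and all of one endo-class $\fe$. For each $n$ define $\vartheta_j^\CC\in\Zb(G_n)$ by
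\begin{equation}\label{eq:vartheta}
\sum_{j\ge0}\vartheta^\CC_j(\{\sigma_i\})\,T^j=\prod_{i:\,\sigma_i\in\CC}\big(1+z(\sigma_i)T^{t(\sigma_i)}\big).
\end{equation}
By Proposition~\ref{prop:u}(a), $\vartheta_j^\CC$ does lie in $\Zb(G_n)$, and it has degree $j$. Let $1_\CC\in\Zb(G_n)$ be the indicator function of the supports with all members in $\CC$.

\begin{proposition}\label{prop:vartheta}
Suppose that $1_\CC e_{\theta_n}\in\CH$ for all $n$ divisible by $\delta$, where $\theta_n$ is the standard character of class $\fe$. Then every $\vartheta_j^\CC$ is integral. The hypothesis holds if $\CC$ consists of all cuspidals of endo-class $\fe$.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{thm:criterion} and induct on $n$. By~\eqref{eq:vartheta}, the pullback of $\vartheta_j=\vartheta_j^\CC$ to $G_a\times G_b$ is $\sum_i\vartheta_i\otimes\vartheta_{j-i}$, so (i) holds. (It is vacuous for $n=1$.)

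For (ii) we may assume $j>0$, as $\vartheta_0=1$. If $\theta$ has a class other than $\fe$, then $\vartheta_je_\theta$ kills every irreducible representation by Theorem~\ref{thm:types}(c), and so it is zero. Let $\theta$ have class $\fe$. If $j>t_n$, then $\vartheta_j=0$. If $0<j<t_n$, then $\vartheta_je_\theta$ vanishes on $\bJ$ by Lemma~\ref{lem:degree}, because $v(\bJ)=t_n\ZZ$. If $j=t_n$, then
$$\vartheta_je_\theta=(1_\CC e_\theta)u_n\in\CH,$$
since the two sides agree on each irreducible representation by Theorem~\ref{thm:types}(c) and Proposition~\ref{prop:u}(b).

If $\CC$ is the whole endo-class, then $1_\CC e_\theta=e_\theta$ by Theorem~\ref{thm:types}(c).
\end{proof}

\section{Finiteness results}

For each inertial class $\ft$ over $\Kb$, choose a representative $\{\sigma_1,\dots,\sigma_s\}$ with $\sigma_i$ an integral representation of $G_{n_i}$. Choose admissible lattices $\Lambda_i$ in the $\sigma_i$ over the ring of integers $\OO$ of one finite extension of $\CK$. Set
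$$B_\ft=\OO[X_1^{\pm1},\dots,X_s^{\pm1}],\qquad I_\ft=\Lambda_1[X_1]\times\dots\times\Lambda_s[X_s],$$
where the twists and the induction are formed over $B_\ft$. As a $\GL_n(\OO_F)$-module, $I_\ft$ is $(\Lambda_1\times\dots\times\Lambda_s)\otimes_\OO B_\ft$. So $I_\ft^U$ is free of finite rank over $B_\ft$. For fixed $U$ it vanishes for all but finitely many $\ft$.

An element $y\in\Zb(G)$ acts on $I_\ft\otimes_\OO\Kb$ by the Laurent polynomial $y_\ft=y(\{\sigma_i[X_i]\})$. If $y$ is integral then it preserves $I_\ft$, so $y_\ft\in B_\ft$. In this way $B_\ft$ is a $Z(G)$-algebra.

Every irreducible $\Kb$-representation of class $\ft$ is a subquotient of a specialization of $I_\ft$. For any set $S$ of classes, Theorem~\ref{thm:BD}(d) therefore gives an injection of left $\CH_U$-modules
\begin{equation}\label{eq:embed}
1_S\CH_U\hookrightarrow\bigoplus_{\ft\in S}\End_{B_\ft}(I_\ft^U)\cong\bigoplus_{\ft\in S}(I_\ft^U)^{\oplus d_\ft},
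\end{equation}
where $d_\ft$ is the rank of $I_\ft^U$. This map is also $Z(G)$-linear.

\begin{lemma}\label{lem:monic}
Let $b_1,\dots,b_s$ be elements of a commutative ring, and let $a_1,\dots,a_s$ be positive integers. Each $b_i$ is integral over any subring that contains the coefficients of $\prod(1+b_iT^{a_i})$.
\end{lemma}
\begin{proof}
The monic polynomial $\prod(T^{a_i}+b_i)$ has the same coefficients, in reverse order. If we adjoin an $a_i$-th root of $-b_i$ to the ring, it is a root of this polynomial.
\end{proof}

\begin{proposition}\label{prop:finite}
For any finite set $S$ of classes there is a finitely generated $R$-subalgebra $D$ of $Z(G)$ such that $B_\ft$ is a finite $D$-module for all $\ft\in S$. If $S$ contains every $\ft$ with $I_\ft^U\neq0$, then $\CH_U$ is a finite $D$-module.
\end{proposition}
\begin{proof}
Let $\varpi$ be a uniformizer of $F$, viewed in the center of $G$. Let $D$ be generated by the action of $\varpi^{-1}$ and by the $\vartheta_j^\CC$, where $\CC$ runs over the finitely many whole endo-classes that occur in $S$. The image of~\eqref{eq:vartheta} in $B_\ft[T]$ is
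$$\prod_{i:\,\sigma_i\in\CC}\big(1+z(\sigma_i)X_i^{t(\sigma_i)}T^{t(\sigma_i)}\big),$$
and $z(\sigma_i)\in\OO^\times$. By Lemma~\ref{lem:monic}, every $X_i$ is integral over $D$. Moreover $\varpi^{-1}$ maps to an element of $\OO^\times\prod X_i^{-n_i}$. So $B_\ft$ is generated over $D$ by $\OO$ and the $X_i$, and is finite. The second claim follows from~\eqref{eq:embed}, as $D$ is Noetherian.
\end{proof}

\section{The Bernstein decomposition}

From now on $\fs$ denotes an inertial class of supercuspidal supports over $k$.

\begin{definition}
Let $\ft$ be the class of $\{\sigma_i\}$, with the $\sigma_i$ integral. We say that $\ft$ \emph{lies over} $\fs$ if the union of the supercuspidal supports of the $\bar\sigma_i$ belongs to $\fs$. A simple $R[G]$-module $\Pi$ has \emph{mod $\ell$ inertial supercuspidal support} $\fs$ in either of two cases:
\begin{enumerate}
\item $\ell\Pi=0$, and the supercuspidal support of $\Pi$ belongs to $\fs$;
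\item $\ell$ is invertible on $\Pi$, and the classes of the irreducible subquotients of $\Pi\otimes\Kb$ lie over $\fs$.
\end{enumerate}
Let $\Rep_R(G)_\fs$ be the full subcategory of modules all of whose simple subquotients have this property.
\end{definition}

This is the notion introduced in~\cite[\S4]{helm}. By Theorem~\ref{thm:vig}, each $\ft$ lies over exactly one $\fs$. For any $R$-algebra map $B_\ft\to k$, the irreducible subquotients of $I_\ft\otimes_{B_\ft}k$ then have supercuspidal support in $\fs$. Let $1_\fs\in\Zb(G)$ be the indicator function of the classes over $\fs$.

\begin{proposition}\label{prop:idempotent}
The idempotent $1_\fs$ is integral.
\end{proposition}
\begin{proof}
Fix $U$. We must show that the $\CH_U$-module
$$X=(1_\fs\CH_U+\CH_U)/\CH_U=((1-1_\fs)\CH_U+\CH_U)/\CH_U$$
is zero. Conjugation by $\Gal(\Kb/\CK)$ commutes with parabolic induction, and does not change the reduction of an integral cuspidal representation. It therefore fixes $1_\fs e_U$, and so $X$ is $\ell$-power torsion. If $X\neq0$ then, being cyclic, it has a simple quotient. This quotient is $\Pi^U$ for a unique irreducible $k$-representation $\Pi$.

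Take $D$ as in Proposition~\ref{prop:finite}, for the set of $\ft$ with $I_\ft^U\ne0$. By Nakayama's lemma, $\Pi^U$ is killed by a maximal ideal $\fm$ of $D$, and $\ell\in\fm$. Let $1_\fs\CH_U\subseteq Y$ be the embedding~\eqref{eq:embed}. By the Artin--Rees lemma,
$$1_\fs\CH_U\cap\fm^aY\subseteq\fm 1_\fs\CH_U$$
for some $a$. So $\Pi^U$ is a subquotient of $Y/\fm^aY$, and hence of $I_\ft^U\otimes_{B_\ft}B_\ft/\fm^aB_\ft$ for some $\ft$ over $\fs$. The ring $B_\ft/\fm^aB_\ft$ is Artinian, with all residue fields equal to $k$. Thus $\Pi$ is a subquotient of some $I_\ft\otimes_{B_\ft}k$, and its supercuspidal support lies in $\fs$.

But $\Pi^U$ is also a quotient of $(1-1_\fs)\CH_U$. The same argument shows that its supercuspidal support lies in a class other than $\fs$. This contradicts Theorem~\ref{thm:vig}(c).
\end{proof}

We next record how $Z(G)$ acts in characteristic $\ell$. In each inertial class of supercuspidal $k$-representations of each $G_d$, fix a representative $\rho$ and an integral cuspidal lift $\trho$. From now on the letter $\rho$ refers to these representatives. If $\fs$ is the class of $\{\rho_1,\dots,\rho_r\}$, let $\ft_0$ be the class of $\{\trho_1,\dots,\trho_r\}$, and use this representative to form $B_{\ft_0}$.

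Let $\Pi$ be an irreducible $k$-representation with supercuspidal support $\{\rho_i[\xi_i]\}$, and lift each $\xi_i\in k^\times$ to $x_i\in R^\times$. Then $\Pi$ is a subquotient of the reduction of a lattice in the product of the $\trho_i[x_i]$, taken in a suitable order. Hence $y\in Z(G)$ acts on $\Pi$ by the scalar
\begin{equation}\label{eq:action}
f_\Pi(y)=\bar y_{\ft_0}(\xi_1,\dots,\xi_r),
\end{equation}
where the bar denotes reduction of coefficients.

\begin{theorem}\label{thm:blocks}
The category $\Rep_R(G)$ is the product of the $\Rep_R(G)_\fs$. Each factor is indecomposable, and its center is $A_\fs=1_\fs Z(G)$.
\end{theorem}
\begin{proof}
The $1_\fs$ are orthogonal idempotents of $Z(G)$. For each $U$, finitely many of the $1_\fs e_U$ are nonzero, and their sum is $e_U$. So every module $V$ is naturally the direct sum of the $1_\fs V$.

The element $1_\fs$ acts as the identity on a simple module exactly when that module has mod $\ell$ inertial supercuspidal support $\fs$. This holds by definition in characteristic zero, and by~\eqref{eq:action} in characteristic $\ell$. So the factor cut out by $1_\fs$ is $\Rep_R(G)_\fs$.

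Let $y\in A_\fs$ be an idempotent, and let $\ft$ lie over $\fs$. As $B_\ft$ is a domain, $y_\ft$ is $0$ or $1$. Applying~\eqref{eq:action} to an irreducible subquotient of $I_\ft\otimes_{B_\ft}k$ gives $y_\ft=y_{\ft_0}$. Thus $y$ is $0$ or $1_\fs$.
\end{proof}

\section{Structure of the Bernstein center}

With the idempotents $1_\fs$ in hand, we can apply Proposition~\ref{prop:vartheta} to smaller sets $\CC$. Let $\CC_\rho$ be the set of irreducible cuspidal $\Kb$-representations $\sigma$ whose class lies over that of a multiset $\{\rho,\dots,\rho\}$, and let $m(\sigma)$ be the size of this multiset.

\begin{proposition}\label{prop:Theta}\leavevmode
\begin{enumerate}
\item[(a)] Every $\sigma\in\CC_\rho$ has the same endo-class as $\trho$.
\item[(b)] There are elements $\Theta_{\rho,j}\in Z(G_n)$ with
\begin{equation}\label{eq:Theta}
\sum_{j\ge0}\Theta_{\rho,j}(\{\sigma_i\})\,T^j=\prod_{i:\,\sigma_i\in\CC_\rho}\big(1+z(\sigma_i)T^{m(\sigma_i)}\big).
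\end{equation}
\item[(c)] Every irreducible cuspidal $\Kb$-representation lies in some $\CC_\rho$.
\item[(d)] Only finitely many classes $\ft$ lie over a given $\fs$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We may assume that $\sigma$ is integral. If $\sigma$ contains the standard character $\theta$, then so does $\bar\sigma$. Since $\bar\sigma$ is a subquotient of the reduction of a product of twists of $\trho$, this product contains $\theta$ as well. Now use Theorem~\ref{thm:types}(c).

(b) By (a), $t(\sigma)=m(\sigma)t(\trho)$ for $\sigma\in\CC_\rho$. For each $n$, the element $1_{\CC_\rho}$ is either zero or of the form $1_\fs$, so it is integral. By Proposition~\ref{prop:vartheta} we may take $\Theta_{\rho,j}=\vartheta^{\CC_\rho}_{jt(\trho)}$.

(c) Let $\sigma$ be integral, and suppose that exactly $m>0$ members of the supercuspidal support of $\bar\sigma$ are twists of $\rho$. By~\eqref{eq:action} and~\eqref{eq:Theta}, $\Theta_{\rho,m}$ acts on $\bar\sigma$ by a nonzero scalar. So $\Theta_{\rho,m}(\{\sigma\})\neq0$, which forces $\sigma\in\CC_\rho$.

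(d) By (a) and (c), the members of the supports over $\fs$ belong to finitely many endo-classes. Each of them therefore contains one of finitely many standard characters, and Theorem~\ref{thm:BD}(c) applies.
\end{proof}

\begin{remark}
Each inertial class of cuspidals contains exactly one $\sigma$ with $z(\sigma)=1$. These representations take the place of the compatible families of cuspidals in~\cite[\S9]{helm}. If they are used as base points, \eqref{eq:Theta} describes $\Theta_{\rho,j}$ on each Bernstein component as the sum of monomials that Helm denotes by $\theta_{j,s}$.
\end{remark}

Fix $\fs$, the class of $\{\rho_1,\dots,\rho_r\}$. Below, $\rho$ runs over the distinct $\rho_i$, and $r_\rho$ is the multiplicity of $\rho$. We keep the notation $\Theta_{\rho,j}$ for $1_\fs\Theta_{\rho,j}\in A_\fs$. In $B_{\ft_0}$ put
$$w_i=z(\trho_i)X_i^{t(\trho_i)}.$$
By~\eqref{eq:Theta}, the image of $\Theta_{\rho,j}$ in $B_{\ft_0}$ is the $j$-th elementary symmetric function of the $w_i$ with $\rho_i=\rho$. Together with~\eqref{eq:action}, this gives the action of $\Theta_{\rho,j}$ on the simple objects of characteristic $\ell$, just as~\eqref{eq:Theta} gives it in characteristic zero.

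\begin{theorem}\label{thm:center}
The elements $\Theta_{\rho,j}$ with $1\le j\le r_\rho$ are algebraically independent over $R$, and each $\Theta_{\rho,r_\rho}$ is a unit of $A_\fs$. The ring $A_\fs$ is a finite module over
$$C_\fs=\bigotimes_\rho R[\Theta_{\rho,1},\dots,\Theta_{\rho,r_\rho},\Theta_{\rho,r_\rho}^{-1}],$$
and it is reduced, $\ell$-torsion free and of finite type over $R$. Every finitely generated object of $\Rep_R(G)_\fs$ is admissible over $C_\fs$, and hence over $A_\fs$.
\end{theorem}
\begin{proof}
Algebraic independence is visible in $B_{\ft_0}$. Let $B$ be the product of the $B_\ft$ for the finitely many $\ft$ over $\fs$. By Theorem~\ref{thm:BD}(a), the map $A_\fs\to B$ is injective. So $A_\fs$ is reduced and $\ell$-torsion free.

Let $\{\sigma_i\}$ be the chosen representative of a class $\ft$ over $\fs$. By Proposition~\ref{prop:Theta}(c), each $\sigma_i$ lies in one of the $\CC_\rho$, and the $m(\sigma_i)$ with $\sigma_i\in\CC_\rho$ add up to $r_\rho$. The image of $\Theta_{\rho,r_\rho}$ in $B_\ft$ is therefore the unit
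$$\prod_{i:\,\sigma_i\in\CC_\rho}z(\sigma_i)X_i^{t(\sigma_i)}.$$
Since $B$ is integral over $A_\fs$ by Proposition~\ref{prop:finite}, $\Theta_{\rho,r_\rho}$ is a unit of $A_\fs$.

By Lemma~\ref{lem:monic} and~\eqref{eq:Theta}, each $X_i\in B_\ft$ is integral over $C_\fs$. The element $\prod_\rho\Theta_{\rho,r_\rho}^{-1}$ maps into $\OO^\times\prod X_i^{-t(\sigma_i)}$. Hence $B$ is finite over the Noetherian ring $C_\fs$, and so is its subring $A_\fs$. By~\eqref{eq:embed}, so is $1_\fs\CH_U$ for every $U$. If $V$ is a finitely generated object of the block, then for all sufficiently small $U$ the module $V^U$ is a quotient of a finite sum of copies of $1_\fs\CH_U$. So $V$ is admissible over $C_\fs$.
\end{proof}

\begin{theorem}\label{thm:points}
Every $R$-algebra map $A_\fs\to k$ equals $f_\Pi$ for some irreducible $k$-representation $\Pi$ in the block. One has $f_\Pi=f_{\Pi'}$ if and only if $\Pi$ and $\Pi'$ have the same supercuspidal support. The map $C_\fs\otimes k\to(A_\fs\otimes k)^{\mathrm{red}}$ is an isomorphism.
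\end{theorem}
\begin{proof}
As $A_\fs\subseteq B$ is a finite extension, a map $f\colon A_\fs\to k$ factors through a map $B_\ft\to k$ for some $\ft$ over $\fs$. Then $f=f_\Pi$ for any irreducible subquotient $\Pi$ of $I_\ft\otimes_{B_\ft}k$.

By~\eqref{eq:action}, $f_\Pi$ depends only on the supercuspidal support $\{\rho_i[\xi_i]\}$ of $\Pi$. Conversely, the scalars $f_\Pi(\Theta_{\rho,j})$ determine, for each $\rho$, the multiset of the $\xi_i^{t(\trho)}$ with $\rho_i=\rho$. The $t(\trho)$-th roots of unity in $k$ lift to such roots in $R$, so~\eqref{eq:torsion} shows that $\xi^{t(\trho)}$ determines $\rho[\xi]$. Thus $f_\Pi$ determines the supercuspidal support.

For the last claim let $W=\prod_\rho S_{r_\rho}$, acting by permutations of the indices $i$ with a given $\rho_i$. An element $y\in A_\fs$ is a function on cuspidal supports. So $y_{\ft_0}$ is $W$-invariant, and by~\eqref{eq:torsion} it is a Laurent polynomial in the $w_i$. Its coefficients lie in $\OO$, and reducing them gives a map
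$$\phi\colon A_\fs\otimes k\to k[w_1^{\pm1},\dots,w_r^{\pm1}]^W.$$
By the fundamental theorem on symmetric polynomials, the composite of $\phi$ with $C_\fs\otimes k\to A_\fs\otimes k$ is an isomorphism. Every $k$-point of $A_\fs\otimes k$ is some $f_\Pi$, and factors through $\phi$ by~\eqref{eq:action}. By the Nullstellensatz, $\ker\phi$ consists of nilpotent elements. Since the target of $\phi$ is reduced, $\ker\phi$ is the nilradical.
\end{proof}

It remains to compare $A_\fs$ with the classical Bernstein center.

\begin{proposition}\label{prop:generic}
The natural map $A_\fs\otimes\Kb\to\prod_{\ft\text{ over }\fs}\overline A_\ft$ is an isomorphism. Moreover, an object of $\Rep_R(G)_\fs$ that is admissible over $A_\fs$ is finitely generated.
\end{proposition}
\begin{proof}
Let $\Pi$ be an irreducible representation over $k$ or $\Kb$ on which $1_\fs$ acts as the identity. For some standard $P=MN$, the module $r_P\Pi$ has an irreducible cuspidal quotient. This quotient, or a lift of it, belongs to one of the finitely many classes over $\fs$. By Jacquet's lemma~\cite[II.3]{vigbook}, the map $\Pi^U\to(r_P\Pi)^{U\cap M}$ is surjective. So there is a single $U$ with $\Pi^U\neq0$ for all such $\Pi$.

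For this $U$, the functor $V\mapsto V^U$ is an equivalence from $\Rep_R(G)_\fs$ to the category of $1_\fs\CH_U$-modules, and likewise over $\Kb$. Hence $A_\fs$ is the center of $1_\fs\CH_U$, and $\prod\overline A_\ft$ is the center of $1_\fs\CH_U\otimes\Kb$. As $\CH_U$ is torsion free, the first claim follows. If $V^U$ is finite over $A_\fs$, then it is finite over $\CH_U$. Since $V^U$ generates $V$, this gives the second claim.
\end{proof}

\begin{remark}\label{rem:two}
Suppose that $\ell=2$ and $R\neq W(k)$. Changing the sign of $\sqrt q$ alters cuspidal supports only by unramified twists. So the Galois argument in Proposition~\ref{prop:idempotent} shows that $1_\fs$ is defined over $W(k)$. The center $A'_\fs$ of the resulting factor of $\Rep_{W(k)}(G)$ satisfies $A'_\fs\otimes_{W(k)}R=A_\fs$, since $R$ is finite and free over $W(k)$. Thus $A'_\fs$ is reduced and torsion free, has no nontrivial idempotents, has the same $k$-points as $A_\fs$, and is of finite type by the Artin--Tate lemma.
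\end{remark}

\end{document}
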